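\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\GG{{\mathbf G}}
\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\cM{\mathcal{M}}
\def\mm{\overline{\mathcal{M}}}
\def\ss{\overline{\mathcal{S}}}
\def\thet{\overline{\Theta}_{\mathrm{null}}}
\def\st{\mathrm{st}}

\begin{document}
\title[Even spin curves of genus $8$]{The Kodaira dimension of the moduli space of even spin curves of genus $8$ via nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $\ss_g^+$ be Cornalba's compactification \cite{C} of the moduli space of pairs $[C,\eta]$, where $C$ is a smooth complex curve of genus $g$ and $\eta$ is an even theta-characteristic. Farkas \cite{F} proved that this space is uniruled below genus $8$ and of general type above it. The transitional case was settled by Farkas and Verra in \cite{FV1} Theorem 0.1, published in \cite{FV2}. The purpose of this paper is to give a simpler proof of their result:

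\begin{theorem}\label{main}
The moduli space $\ss_8^+$ has Kodaira dimension $0$.
\end{theorem}

It is known from \cite{F} that $K_{\ss_8^+}$ is an effective combination of the theta-null divisor $\thet$, the pull-back of the Brill-Noether divisor, and boundary divisors. The problem is to show that no multiple of this combination moves. Farkas and Verra do so by covering $\thet$ with pencils on doubly elliptic $K3$ surfaces. To find these surfaces they use Mukai's theory of curves of genus $8$, an analysis of the ranks of the quadrics containing $\GG:=G(2,6)\subset\PP^{14}$, and a count of moduli of special $K3$ surfaces. They then study $\ss_8^+$ locally at the reducible members of the pencil, and use a second pencil, of plane septics, for the Brill-Noether divisor. We know of no other proof in the literature.

All these constructions can be avoided by replacing the special test curves with a \emph{general test surface}. We take a very general $K3$ linear section $S\subset\GG$ and a general net $P\cong\PP^2$ of hyperplane sections of $S$. The stable members of $P$ form an open set $P^{\st}$ with finite complement, and we prove the following:

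\begin{proposition}\label{negative}
There exist a smooth projective surface $Z$, a finite covering $\rho:Z\rightarrow P$ and a lift $\mu:\rho^{-1}(P^{\st})\rightarrow\ss_8^+$ of the moduli map, such that $(\mu^*\thet)^2<0$ on $Z$.
\end{proposition}

Here and below, divisors and their classes are extended across finitely many points of a smooth surface by taking closures. The surface $Z$ parameterizes level $2$ structures on the curves of the net, and the self-intersection is read off from the degree and the numbers of nodes and cusps of the discriminant curve in $P$. The other components of the canonical divisor miss the net. Since a moving divisor has non-negative self-intersection on a general test surface, Theorem \ref{main} follows quickly. About $\thet$ we use only its class and its irreducibility, and no curve with a vanishing theta-null has to be constructed. In return, the argument does not recover the uniruledness of $\thet$ proved in \cite{FV1}.

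Section 1 lists the facts we quote about $\ss_8^+$, all of which predate \cite{FV1}. In Section 2 we describe the net and deduce Theorem \ref{main} from Proposition \ref{negative}, which is proved in Section 3.

\section{Spin curves and the canonical class of $\ss_8^+$}

The variety $\ss_8^+$ is normal, projective and $\mathbb Q$-factorial, and the forgetful map $\pi:\ss_8^+\rightarrow\mm_8$ is finite. Pluricanonical forms on its smooth locus extend to any resolution, cf. \cite{L} Theorem 4.1, so its Kodaira dimension is the Iitaka dimension of $K_{\ss_8^+}$. We write $\equiv$ for $\mathbb Q$-linear equivalence.

Over each boundary divisor $\Delta_i\subset\mm_8$ lie two divisors $A_i, B_i\subset \ss_8^+$, whose classes satisfy
$$\pi^*\delta_0=\alpha_0+2\beta_0,\qquad \pi^*\delta_i=\alpha_i+\beta_i\ \mbox{ for } i=1,\ldots,4.$$
A spin curve lying over an irreducible $1$-nodal curve $C$ belongs to exactly one of $A_0$ and $B_0$. The covering of the versal deformation space of $C$ by even spin structures is \'etale at the points of $A_0$ and simply ramified at the points of $B_0$, see \cite{C} or \cite{F} Section 1.

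The divisor $\thet$ is the closure of the locus of smooth even spin curves with $H^0(C,\eta)\neq0$. It is \emph{irreducible}. Indeed, the corresponding divisor in $\cM_8$ is irreducible by \cite{T2} Theorem 2.4, and its general member carries only one such $\eta$ by \cite{T1} Theorem 2.16. Let $\mm^2_{8,7}\subset\mm_8$ be the closure of the locus of curves with a $\mathfrak g^2_7$. From \cite{F} (Theorem 0.2 and the formula preceding it) and from \cite{EH} we have, for some constant $c>0$,
\begin{align}
K_{\ss_8^+}&\equiv 13\lambda-2\alpha_0-3\beta_0-3(\alpha_1+\beta_1)-2\sum_{i=2}^4(\alpha_i+\beta_i),\notag\\
\thet&\equiv\frac14\lambda-\frac1{16}\alpha_0-\frac12\sum_{i=1}^4\beta_i,\label{theta}\\
\frac1c\,\mm^2_{8,7}&\equiv22\lambda-3\delta_0-14\delta_1-24\delta_2-30\delta_3-32\delta_4.\label{bn}
\end{align}
As observed in \cite{F}, these formulas combine to give
\begin{equation}\label{can}
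K_{\ss_8^+}\equiv 8\thet+\pi^*\Bigl(\frac1{2c}\mm^2_{8,7}+4\delta_1+10\delta_2+13\delta_3+14\delta_4\Bigr)+4\sum_{i=1}^4\beta_i.
\end{equation}
The right hand side is an effective divisor supported on $\thet\cup\pi^{-1}(\cB)$, where
$$\cB:=\mm^2_{8,7}\cup\Delta_1\cup\cdots\cup\Delta_4\subset\mm_8.$$

\section{Nets of curves of genus $8$}

The Grassmannian $\GG\subset\PP^{14}$ has dimension $8$, degree $14$ and canonical bundle $\OO_\GG(-6)$. Let $X:=G(8,15)$ be the variety of $7$-planes $\Lambda\subset\PP^{14}$, and let $X^{\st}\subset X$ be the open set where $C:=\GG\cap\Lambda$ is a curve with at worst nodes. Such a curve is connected and has $\omega_C=\OO_C(1)$, so it is stable of genus $8$. We obtain a moduli map
$$m:X^{\st}\rightarrow\mm_8.$$
In place of Mukai's description of curves of genus $8$ in \cite{M}, we need only the following infinitesimal statement. Its proof is a standard deformation argument; compare \cite{B}.

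\begin{lemma}\label{smooth}
The map from $X^{\st}$ to the stack of stable curves is smooth. In particular $m$ is dominant, and the preimage under $m$ of a closed set of codimension at least $2$ has codimension at least $2$.
\end{lemma}

\begin{proof}
The normal bundle of $C$ in $\GG$ is $N_C\cong\omega_C^{\oplus7}$, so $H^0(N_C)=T_\Lambda X$ and $h^1(N_C)=7$. Since $\mathrm{Ext}^2(\Omega_C,\OO_C)=0$, the conormal sequence gives an exact sequence
$$H^0(N_C)\longrightarrow\mathrm{Ext}^1(\Omega_C,\OO_C)\longrightarrow H^1(T_\GG|_C)\longrightarrow H^1(N_C)\longrightarrow0.$$
The first arrow is the Kodaira-Spencer map, and it is surjective as soon as $h^1(T_\GG|_C)\leq7$. The Koszul resolution of $\OO_C$ and Serre duality give
$$h^1(T_\GG|_C)\leq\sum_{i=0}^7\binom7i h^{i+1}\bigl(T_\GG(-i)\bigr)=\sum_{i=0}^7\binom7i h^{7-i}\bigl(\Omega^1_\GG(i-6)\bigr).$$
The terms with $1\leq i\leq5$ vanish by the Akizuki-Nakano theorem. Those with $i=0,7$ vanish because $H^1(T_\GG)=H^0(\Omega^1_\GG(1))=0$, by Bott's theorem \cite{Bo}. The remaining term is $7h^{1,1}(\GG)=7$.
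\end{proof}

A flag $\PP^5\subset\PP^8\subset\PP^{14}$ determines a plane
$$P:=\{\Lambda:\PP^5\subset\Lambda\subset\PP^8\}\subset X.$$
These planes are the translates of any one of them under $GL_{15}$. By Kleiman's theorem \cite{K}, a general $P$ meets a given closed subset of $X$ of codimension at least $2$ in a finite set.

From now on the flag is very general. Then $S:=\GG\cap\PP^8$ is a smooth, linearly normal $K3$ surface, and $P$ is a general net in $|L|$, where $L:=\OO_S(1)$. Moreover $\mathrm{Pic}(S)=\mathbb Z\cdot L$. This is the Noether-Lefschetz theorem \cite{Mo}, which applies because $S$ is a very general hyperplane section of a smooth threefold $Y\subset\GG$ with $\mathrm{Pic}(Y)=\mathbb Z\cdot\OO_Y(1)$ and $h^{2,0}(Y)=0<h^{2,0}(S)$. We set $P^{\st}:=P\cap X^{\st}$, and denote by $h$ the class of a line in $P$ and by $D\subset P$ the reduced curve of singular members.

\begin{lemma}\label{net}
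Every member of $P$ is integral, and a singular member has one node, two nodes or one ordinary cusp. The net induces a versal deformation of the singularities of each member.
\end{lemma}

\begin{proof}
Since $L$ generates $\mathrm{Pic}(S)$, all curves in $|L|$ are integral and $S$ contains no line. As $S$ is cut out by quadrics, no subscheme of $S$ of length $3$ lies on a line, that is, $L$ is $2$-very ample. For such a line bundle, \cite{KST} Proposition 2.1 states that a general net has finitely many $2$-nodal members, while all the others have $\delta$-invariant at most $1$. This gives the list of singularities.

In each case the singular scheme of $C$ has length at most $2$, so it imposes independent conditions on $|L|$. Hence the germ of $|L|$ at $C$ maps smoothly to the miniversal deformation space of the singularities of $C$. The fibre over the origin is the locus of curves with the same singularities as $C$. A general net is transverse to these three loci, so its germ maps smoothly as well.
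\end{proof}

It follows that $D$ is smooth at the $1$-nodal members, has an ordinary node at each $2$-nodal member, and has an ordinary cusp at each cuspidal member. In particular $P\setminus P^{\st}$ is finite. Versality also gives $m^*\delta_0=D$ on $P^{\st}$. A general pencil in $P$ has total space $\mathrm{Bl}_{14}(S)$, so the degrees of $\lambda$ and $\delta_0$ on it are $\chi(\OO_S)+7=9$ and $(24+14)+4\cdot7=66$. Thus on $P^{\st}$ we have
\begin{equation}\label{degrees}
m^*\lambda\equiv9h,\qquad m^*\delta_0=D\equiv66h.
\end{equation}
The members of $P$ are irreducible, so $m(P^{\st})$ misses $\Delta_1,\ldots,\Delta_4$. As $m$ is dominant and $P$ is general, $\mm^2_{8,7}$ pulls back to an effective divisor on $P$. By (\ref{bn}) its degree is $c(22\cdot9-3\cdot66)=0$. Therefore
\begin{equation}\label{miss}
m(P^{\st})\cap\cB=\emptyset.
\end{equation}

We can now derive the theorem from Proposition \ref{negative}.

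\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{can}) we have $\kappa(\ss_8^+)\geq0$, and it suffices to show that a nonzero rational function $\varphi$ on $\ss_8^+$ with poles only along $\thet\cup\pi^{-1}(\cB)$ is constant. Let $F_0$ and $F_\infty$ be its divisors of zeros and poles. Since $\thet$ is irreducible, we can write $F_\infty=a\thet+E$, where $a\geq0$ and $E$ is supported on $\pi^{-1}(\cB)$.

The set $\pi(F_0\cap F_\infty)$ has codimension at least $2$ in $\mm_8$. By Lemma \ref{smooth} and Kleiman's theorem, we may choose $P$ so that only finitely many points of $P^{\st}$ map to this set, and so that $m(P^{\st})\not\subset\pi(F_0\cup F_\infty)$. Take $Z$ and $\mu$ as in Proposition \ref{negative}. Then $\mu^*F_0$ and $\mu^*F_\infty$ are linearly equivalent effective $\mathbb Q$-divisors on $Z$ without common components, and $\mu^*E=0$ by (\ref{miss}). Hence
$$0\leq\mu^*F_0\cdot\mu^*F_\infty=a^2\,(\mu^*\thet)^2,$$
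which forces $a=0$.

Thus $\varphi$ is regular outside $\pi^{-1}(\cB)$. Since $\pi$ is finite and $\mm_8$ is normal, the coefficients of the minimal polynomial of $\varphi$ over $\mathbb C(\mm_8)$ are regular on $\mm_8\setminus\cB$. They pull back to regular functions on the open set $U:=m^{-1}(\mm_8\setminus\cB)\subset X$. By (\ref{miss}), the complement $X\setminus U$ meets the plane $P$ in a finite set. It therefore contains no divisor, since every nonzero effective divisor on the Grassmannian $X$ is ample. So all regular functions on $U$ are constant. As $m$ is dominant, $\varphi$ is algebraic over $\mathbb C$, hence constant.
\end{proof}

\section{A surface $Z$ of spin curves with $(\mu^*\thet)^2<0$}

It remains to prove Proposition \ref{negative}. We first count the singular points of the discriminant. The formulas are classical, and we include their short derivation.

\begin{lemma}\label{count}
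The curve $D$ has $216$ cusps and $1800$ nodes.
\end{lemma}

\begin{proof}
The curve $\tilde D:=\{(p,C):p\in\mathrm{Sing}(C)\}\subset S\times P$ is the zero scheme of a section of $J\boxtimes\OO_P(1)$, where $J$ is the bundle of $1$-jets of $L$. By Lemma \ref{net}, it is smooth and is the normalization of $D$. For instance, near a cusp the family is $y^2=x^3+ax+b$, and $\tilde D$ is given by $y=0$, $a=-3x^2$, $b=2x^3$.

The bundle $J$ is an extension of $L$ by $\Omega^1_S\otimes L$, so $c_1(J)=3L$ and $c_2(J)=24+3L^2=66$. Thus $[\tilde D]=c_2(J)\,h+3L\,h^2$, and with the adjunction formula we find
$$\tilde D\cdot h=66,\qquad\tilde D\cdot L=42,\qquad\deg K_{\tilde D}=\tilde D\cdot3L=126.$$
The Hessian determinant at $p$ of the equation of $C$ is a section of $\OO_{\tilde D}(2K_S+2L+2h)$. It is nonzero at the nodes, and in the above coordinates near a cusp it is a unit times $x$. So there are $2(42+66)=216$ cusps. If $\nu$ is the number of nodes of $D$, the genus formula reads $126=66\cdot63-2(\nu+216)$, which gives $\nu=1800$.
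\end{proof}

Fix a symplectic form $\langle\ ,\ \rangle$ on $V:=\mathbb F_2^{16}$ and set $N:=\#\,Sp(V)$. The symplectic isomorphisms $H_1(C,\mathbb F_2)\cong V$, for $C\in P\setminus D$, form an \'etale $Sp(V)$-covering of $P\setminus D$. We define
$$\rho:Z\rightarrow P$$
to be the normalization of $P$ in this covering; whether $Z$ is connected plays no role. We put $H:=\rho^*h$, so that $H^2=N$. For $v\in V\setminus\{0\}$, let $R_v\subset Z$ be the fixed locus of the transvection $T_v(x):=x+\langle x,v\rangle v$. In the sums below, $v$ and $w$ run independently over $V\setminus\{0\}$.

\begin{lemma}\label{level}
The surface $Z$ is smooth, each $R_v$ is a divisor, and $\rho^*D=2\sum_vR_v$. In particular $\sum_vR_v\equiv33H$. Furthermore,
$$\sum_{v\neq w,\ \langle v,w\rangle=0}R_v\cdot R_w=900N,\qquad\sum_{\langle v,w\rangle=1}R_v\cdot R_w=216N,\qquad\sum_vR_v^2=-27N.$$
\end{lemma}

\begin{proof}
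The stabilizer of a point of $Z$ over $C\in D$ is the local monodromy group. By the Picard-Lefschetz formula, it is generated by the transvections in the vanishing cycles of $C$. By Lemma \ref{net} there are three cases.

\smallskip
\noindent (a) \emph{$C$ has one node.} Since $C$ is irreducible, the vanishing cycle $v$ is nonzero. The stabilizer is $\{1,T_v\}$, and $\rho$ is locally $(s,t)\mapsto(s^2,t)$, with $R_v=\{s=0\}$.

\smallskip
\noindent (b) \emph{$C$ has two nodes.} The vanishing cycles $v,w$ satisfy $\langle v,w\rangle=0$, and they are independent because $C$ is irreducible. The stabilizer is $(\mathbb Z/2)^2$, and its only transvections are $T_v$ and $T_w$. Locally $\rho$ is $(s,t)\mapsto(s^2,t^2)$, and $R_v,R_w$ are the two axes. There are $N/4$ points over $C$.

\smallskip
\noindent (c) \emph{$C$ has a cusp.} The local fundamental group of $P\setminus D$ is the braid group of the three roots of $x^3+ax+b$. Its standard generators map to transvections $T_v,T_w$ with $\langle v,w\rangle=1$. These generate a group $\mathfrak S_3$, whose transpositions are $T_v,T_w,T_{v+w}$. So locally $Z$ is the plane $\{t_1+t_2+t_3=0\}$ of ordered roots, and $R_v,R_w,R_{v+w}$ are the three lines $\{t_i=t_j\}$. Any two of the vectors $v,w,v+w$ have product $1$. There are $N/6$ points over $C$.

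\smallskip
These local models prove the first assertion, and $\sum_v R_v\equiv33H$ follows from (\ref{degrees}). Distinct curves $R_v,R_w$ meet transversally, at points of type (b) if $\langle v,w\rangle=0$ and at points of type (c) if $\langle v,w\rangle=1$. Counting ordered pairs and using Lemma \ref{count}, the first two sums equal $2\cdot1800\cdot N/4$ and $6\cdot216\cdot N/6$. Subtracting them from $(33H)^2=1089N$ gives the third.
\end{proof}

\begin{proof}[Proof of Proposition \ref{negative}]
By \cite{Mu}, the theta-characteristics of a smooth curve $C$ correspond, compatibly with parity and with monodromy, to the quadratic forms on $H_1(C,\mathbb F_2)$ whose polar form is the intersection pairing. We therefore consider the functions $q:V\rightarrow\mathbb F_2$ satisfying
$$q(x+y)=q(x)+q(y)+\langle x,y\rangle,$$
and write $\epsilon_q(x):=(-1)^{q(x)}$. The form $q$ is even precisely when $\sum_{x\in V}\epsilon_q(x)=2^8$. Each even $q$ defines a lift of $m\circ\rho$ to $\ss_8^+$ over $P\setminus D$. Since $Z$ is normal and $\pi$ is finite, this lift extends to a morphism
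$$\mu_q:\rho^{-1}(P^{\st})\rightarrow\ss_8^+.$$
We show that the average of $(\mu_q^*\thet)^2$ over all even $q$ is negative.

From the identity $q(T_vx)=q(x)+\langle x,v\rangle(q(v)+1)$, we see that $T_v$ preserves $q$ if and only if $q(v)=1$. By the description of the ramification recalled in Section 1, the points of type (a) on $R_v$ are mapped by $\mu_q$ to $A_0\setminus B_0$ if $q(v)=1$, and to $B_0\setminus A_0$ if $q(v)=0$. As $\mu_q^*(\alpha_0+2\beta_0)=\rho^*D=2\sum_vR_v$, we obtain
$$\mu_q^*\alpha_0=2\sum_{q(v)=1}R_v\equiv33H-\sum_v\epsilon_q(v)R_v.$$
Moreover $\mu_q^*\lambda\equiv9H$ by (\ref{degrees}), and $\mu_q^*\beta_i=0$ for $i\geq1$ by (\ref{miss}). So (\ref{theta}) becomes
\begin{equation}\label{class}
16\,\mu_q^*\thet\equiv3H+\sum_v\epsilon_q(v)R_v.
\end{equation}

The group $Sp(V)$ permutes the even forms and is transitive on nonzero vectors. Hence the average of $\epsilon_q(v)$ over the even forms does not depend on $v\neq0$, and summing over $v$ shows that it equals
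$$\frac{2^8-1}{2^{16}-1}=\frac1{257}.$$
For $v\neq w$, the product $\epsilon_q(v)\epsilon_q(w)=(-1)^{\langle v,w\rangle}\epsilon_q(v+w)$ then has average $(-1)^{\langle v,w\rangle}/257$. Squaring (\ref{class}) and applying Lemma \ref{level}, we find that the average of $(16\,\mu_q^*\thet)^2$ is
$$N\Bigl(9+\frac{6\cdot33}{257}-27+\frac{900-216}{257}\Bigr)=-\frac{3744}{257}\,N<0.$$
Thus $(\mu_q^*\thet)^2<0$ for some even $q$, and we take $\mu:=\mu_q$.
\end{proof}

\begin{remark}
The calculation can be tested in genus $3$, where plane quartics have no vanishing theta-null and the answer must be $0$. For a general net on a quartic surface one has $m^*\lambda\equiv4h$, and the discriminant has degree $36$, with $480$ nodes and $96$ cusps. The term $3H$ in (\ref{class}) becomes $-2H$, the three sums of Lemma \ref{level} become $240N$, $96N$ and $-12N$, and $257$ is replaced by $9$. The resulting average is indeed
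$$N\Bigl(4-\frac{4\cdot18}{9}-12+\frac{240-96}{9}\Bigr)=0.$$
\end{remark}

\end{document}
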